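\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Yb}{\overline{Y}}

\title[Boundary convergence of ergodic cocycles]{An elementary proof of boundary convergence for ergodic cocycles in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Le Bars states that, for a non-elementary action on a hyperbolic space, an ergodic cocycle satisfying the asymptotic past and future independence condition of Bader and Furman converges to the Gromov boundary. We give a short proof from the ergodic theorem, weak compactness in $L^2$ and L\'evy's zero--one law. It applies to every Gromov hyperbolic metric space, and it gives linear progress with no moment assumption. We deduce the corresponding results for Hadamard spaces.
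\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible ergodic measure-preserving transformation of a standard probability space $(\Omega,\PP)$. Let $G$ be a countable group and let $f:\Omega\to G$ be measurable. Put $S=T^{-1}$ and $g_n=f\circ S^n$, and define
\[
w_0=e,\qquad w_n=w_{n-1}g_n\qquad(n\in\ZZ).
\]
Thus $w_n=g_1\cdots g_n$ for $n\ge1$, and $w_{n+k}=w_n\,(w_k\circ S^n)$. This is the backward cocycle $\chi(n,\cdot)$ of \cite{LB}.

Let $m$ be a probability measure of full support on $G$. On $(\Omega\times G,\PP\otimes m)$ consider the path $(hw_n(\omega))_{n\in\ZZ}$. The shift-invariant events of the one-sided paths $(hw_{\pm n})_{n\ge0}$ define two measurable quotients $B_\pm$ of $\Omega\times G$, the Mackey ranges. The \emph{asymptotic past and future independence} (apafi) condition says that the image of $\PP\otimes m$ in $B_-\times B_+$ is equivalent to the product of its marginals \cite{BF14,BF25}. (In \cite{BF25,LB} the paths are inverted and time is reversed, which only exchanges the names $B_\pm$.)

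An isometric action on a hyperbolic space is \emph{non-elementary} if it has two loxodromic elements with disjoint pairs of fixed points at infinity.

\begin{mainthm}\label{A}
Let $G$ act non-elementarily on a Gromov hyperbolic metric space $(X,d)$, and assume the apafi condition. Then almost surely, for every $o\in X$:
\begin{enumerate}
\item $w_no$ converges as $n\to\pm\infty$ to points $\xi_\pm\in\partial X$, and $\xi_-\ne\xi_+$;
\item $\liminf_{n\to+\infty}d(o,w_no)/n\ge\kappa$, where $\kappa>0$ is deterministic.
\end{enumerate}
In particular, if $d(o,w_1o)$ is integrable, the drift $\lambda=\lim d(o,w_no)/n$ given by Kingman's theorem is positive.
\end{mainthm}

\begin{maincor}\label{B}
Let $G$ act isometrically on a Hadamard space $(X,d)$ with two independent contracting elements. Assume the apafi condition and let $o\in X$. Then almost surely $w_no$ converges to a point of the visual boundary as $n\to+\infty$, and conclusion \textup{(2)} above holds. If $d(o,w_1o)$ is integrable, then $\lambda>0$, and almost surely there is a unique geodesic ray $\gamma$ from $o$ with $d(\gamma(\lambda n),w_no)/n\to0$.
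\end{maincor}

\subsection*{Previous results}
For independent increments, convergence and positive drift are due to Kaimanovich \cite{Kai} for hyperbolic groups and to Maher and Tiozzo \cite{MT} for non-proper spaces, building on Furstenberg \cite{Fur}. Gou\"ezel \cite{Gou} gave an elementary argument with exponential bounds and no moment condition; it uses independence. For dependent increments, Bader and Furman \cite{BF14,BF25} introduced the apafi condition and proved positive drift and simplicity of the Lyapunov spectrum for integrable Zariski dense representations in semisimple Lie groups. Astudillo Hernandez and Stadlbauer \cite{AS} obtain convergence and finer limit laws for walks on hyperbolic groups driven by Gibbs measures on subshifts of finite type.

The general statement is due to Le Bars. His main theorem \cite[Theorem 1.1]{LB} is the convergence in Theorem~\ref{A}, for separable almost-geodesic $X$. His Theorem 1.4 gives positive drift for integrable cocycles, and his Theorems 1.2 and 1.5 treat Hadamard spaces. His is the only proof I know in this generality. It establishes amenability, strong approximate transitivity and coarse metric ergodicity for the Mackey ranges. It then applies the classification of boundary maps in \cite[Theorem 3.1]{BCFS}, which goes through the horofunction compactification, and the non-atomicity theorem of \cite{BF25}. Finally it determines the supports of the stationary measures.

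\subsection*{What is new}
The main contribution is the proof, which uses none of those results. One linear inequality for averages of distance functions, with the classical centre of a triple, produces the points $\xi_\pm$ (Steps 1 and 2). L\'evy's zero--one law gives convergence along a stationary set of times (Step 3). A one-line counting identity handles the remaining times (Step 4).

The statement also improves. The space need not be almost geodesic or separable, linear progress needs no moment, and only the consequence of apafi stated in Lemma~\ref{meet} is used.

Several ideas are borrowed. Averaged distance functions are familiar from barycentre constructions and from \cite{KL}. The three-point argument is used in \cite[Theorem 3.2]{BF14} and in \cite{BCFS}; the latter also uses sets of mass greater than $1/2$, as in Lemma~\ref{bounded}. Step 3 is a form of Furstenberg's martingale argument, as in \cite{Kai,MT,LB}. The identity in Step 4 is the mass-transport principle \cite{BLPS} on $\ZZ$. The proof of linear progress is in the spirit of Kesten's theorem on stationary sums \cite{Kes}.

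\section{Notation}

The conclusions of Theorem~\ref{A} do not depend on $o$, so fix $o$. We work in the countable orbit $Y=Go$ and write
\[
x_n=w_no,\qquad |y|=d(o,y),\qquad (u|v)_y=\tfrac12\big(d(u,y)+d(v,y)-d(u,v)\big),\qquad (u|v)=(u|v)_o.
\]
The definitions give $0\le(u|y)\le|y|$ and
\begin{equation}\label{base}
(u|v)_y=|y|+(u|v)-(u|y)-(v|y).
\end{equation}
Hyperbolicity says that $(u|v)\ge\min\{(u|z),(z|v)\}-\delta$. Hence, for all points $y_1,y_2,y_3,z$,
\begin{equation}\label{tripod}
(z|y_i)\le R+\delta\ \text{ for at least two indices }i,\qquad\text{where }R=\max_{j\ne k}(y_j|y_k).
\end{equation}

For small $\theta>0$ there is a \emph{visual metric} $\rho$ on $Y$ with
\[
\tfrac14e^{-\theta(u|v)}\le\rho(u,v)\le e^{-\theta(u|v)}\qquad(u\ne v);
\]
see \cite[\S2.2]{BS}. Its Cauchy sequences are the eventually constant ones and those with $(y_i|y_j)\to\infty$. So its completion is $\Yb=Y\cup\partial Y$, where $\partial Y\subset\partial X$ is the Gromov boundary of $Y$. The space $\Yb$ is complete and separable, the points of $Y$ are isolated in it, and $G$ acts on it by homeomorphisms. Topological terms refer to $\rho$, while ``bounded subset of $Y$'' refers to $d$.

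The \emph{past} and the \emph{future} are the completed $\sigma$-algebras
\[
\cF_-=\sigma(g_n:n\le0),\qquad \cF_+=\sigma(g_n:n\ge1).
\]
A random point or set $Z$ is \emph{equivariant} if $Z=g_1(Z\circ S)$ almost surely, or equivalently $Z=w_n(Z\circ S^n)$ for all $n\in\ZZ$. By ergodicity, a $G$-invariant property of equivariant objects has probability $0$ or $1$. Replacing $(S,w_n)$ by $(S^{-1},w_{-n})$ exchanges past and future, and preserves equivariance and the hypotheses.

A random subset of a countable set is measurable if membership of each element is an event. Nonempty finite subsets of $\partial Y$ form a separable metric space under the Hausdorff distance $\sup_{y\in Y}|\rho(y,K)-\rho(y,K')|$. So a random finite set $K\subset\partial Y$ is measurable as soon as each $\rho(y,K)$ is.

\section{Consequences of the hypotheses}

\begin{lemma}\label{meet}
Let $A_\pm$ be equivariant $\cF_\pm$-measurable subsets of $G$, each nonempty with positive probability. Then $A_-\cap A_+\ne\emptyset$ almost surely.
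\end{lemma}

\begin{proof}
The set $\{(\omega,h):h^{-1}\in A_\pm(\omega)\}$ has positive measure and is determined by $(hw_{\pm n})_{n\ge0}$. By equivariance it is invariant under $(\omega,h)\mapsto(S\omega,hg_1(\omega))$, which is the shift on paths. So it is the preimage of a non-null subset of $B_\pm$. By apafi the two sets meet in positive measure. Thus $A_-\cap A_+\ne\emptyset$ with positive probability, hence almost surely.
\end{proof}

\begin{lemma}\label{disjoint}
Let $K_\pm$ be equivariant $\cF_\pm$-measurable nonempty finite subsets of $\partial Y$. Then $K_-\cap K_+=\emptyset$ almost surely.
\end{lemma}

\begin{proof}
Choose a finite set $C_\pm$ in the support of the law of $K_\pm$. We first find $g\in G$ with $C_-\cap gC_+=\emptyset$. Let $a,b$ be loxodromics with disjoint fixed pairs. The only periodic points of a loxodromic on the boundary are its two fixed points. So for large $i$ the set $b^iC_+$ contains no fixed point of $a$, and then for large $j$ the set $a^jb^iC_+$ misses $C_-$.

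Take disjoint open sets $U_-\supset C_-$ and $U_+\supset gC_+$, and put
\[
A_\pm=\{h\in G:K_\pm\subset hU_\pm\}.
\]
Each of the events $e\in A_-$ and $g^{-1}\in A_+$ has positive probability. By Lemma~\ref{meet} there is almost surely some $h\in A_-\cap A_+$. Then $K_-$ and $K_+$ lie in the disjoint sets $hU_-$ and $hU_+$.
\end{proof}

\begin{lemma}\label{bounded}
There is no equivariant nonempty bounded random subset of $Y$.
\end{lemma}

\begin{proof}
Suppose $K$ is one. The finite variables $r_n=\sup_{y\in K}d(x_n,y)$ satisfy $r_n=r_0\circ S^n$. Choose $r$ with $\PP(r_0\le r)>1/2$, and let
\[
A_\pm=\big\{h\in G:\ \{n\ge1:d(x_{\pm n},ho)\le r\}\text{ has lower density}>\tfrac12\big\}.
\]
These sets are equivariant and $\cF_\pm$-measurable. Two sets of lower density greater than $1/2$ intersect, so $A_-o$ and $A_+o$ have diameter at most $2r$. By the ergodic theorem both contain $K$, so their union has diameter at most $4r$.

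Fix $g\in G$ with $|go|>4r$. Since $d(ho,hgo)>4r$ for every $h$, the equivariant sets $A_-$ and $A_+g$ are disjoint. This contradicts Lemma~\ref{meet}.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection*{Step 1: the future determines one or two boundary points}
For $y\in Y$ put
\[
F_N(y)=\frac1N\sum_{n=1}^N\big(d(x_n,y)-d(x_n,o)\big)=|y|-\frac2N\sum_{n=1}^N(x_n|y).
\]
Then $|F_N(y)|\le|y|$. Since $x_n\circ S=g_1^{-1}x_{n+1}$, all but two terms cancel in the following difference, and
\begin{equation}\label{almost}
\big|F_N(g_1y)-F_N(g_1o)-F_N(y)\circ S\big|\le2|y|/N.
\end{equation}
Let $y_1,y_2,y_3\in Y\setminus\{o\}$, and put $r=\min_i|y_i|$ and $R=\max_{i\ne j}(y_i|y_j)$. By \eqref{tripod}, every $z$ satisfies $\sum_i(z|y_i)/|y_i|\le1+2(R+\delta)/r$. Therefore
\begin{equation}\label{linear}
\sum_{i=1}^3\frac{F_N(y_i)}{|y_i|}\ \ge\ 1-\frac{4(R+\delta)}r.
\end{equation}

By a diagonal argument, choose a subsequence along which $F_N(y)$ converges weakly in $L^2(\Omega,\cF_+,\PP)$ to some $F(y)$, for every $y\in Y$. Linear inequalities that hold on a fixed event pass to weak limits. We apply this to the countably many inequalities above, reading \eqref{almost} on each event $\{g_1=g\}$. Almost surely, $F$ satisfies $|F(y)|\le|y|$, the inequalities \eqref{linear}, and
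\begin{equation}\label{equiv}
F(y)\circ S=F(g_1y)-F(g_1o)\qquad(y\in Y).
\end{equation}
In particular, by \eqref{linear}, any three points of a sublevel set $\{F\le c\}$ with $c\ge0$ satisfy
\begin{equation}\label{key}
\min_i|y_i|\ \le\ 3c+4\delta+4\max_{i\ne j}(y_i|y_j).
\end{equation}

Let $E_+\subset\partial Y$ be the set of boundary limits of sequences in $Y$ along which $F$ is bounded above. It is equivariant by \eqref{equiv}. Fix $c$ and $\varepsilon>0$. By \eqref{key}, outside some bounded set, $\{F\le c\}$ has no three points at pairwise $\rho$-distance at least $\varepsilon$, and so is covered by two $\varepsilon$-balls. This has two consequences:
\begin{itemize}
\item $E_+$ has at most two points;
\item every sequence in $\{F\le c\}$ with $|y_n|\to\infty$ is totally bounded for $\rho$, and so has a subsequence converging to a point of $E_+$.
\end{itemize}
The second gives, with the convention $\inf\emptyset=\infty$,
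\[
\rho(y,E_+)=\inf_{c\in\mathbb N}\ \lim_{r\to\infty}\ \inf\{\rho(y,z):z\in Y,\ F(z)\le c,\ |z|\ge r\}.
\]
So $E_+$ is $\cF_+$-measurable.

Suppose $E_+$ is empty with positive probability, hence almost surely. By the second consequence, every sublevel set of $F$ is bounded. Since $F(y)\ge-|y|$, it follows that $\inf F>-\infty$. The set $\{F<\inf F+1\}$ is then nonempty, bounded and, by \eqref{equiv}, equivariant. This contradicts Lemma~\ref{bounded}.

Thus $E_+$ has one or two points. By symmetry there is an equivariant $\cF_-$-measurable set $E_-\subset\partial Y$ with one or two points.

\subsection*{Step 2: there is one point on each side}
By Lemma~\ref{disjoint}, $E_-$ and $E_+$ are disjoint. Suppose that $E=E_-\cup E_+$ has at least three points with positive probability, hence almost surely. For $y\in Y$ put
\[
\Phi(y)=\max_{\xi\ne\eta\in E}\ \limsup_{u\to\xi,\ v\to\eta}(u|v)_y\ \in[0,\infty),
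\]
where $u,v$ range over $Y$. This is measurable, since it is upper semicontinuous in $E$ among sets of a given cardinality. By \eqref{base} and \eqref{tripod}, any $u_1,u_2,u_3\in Y$ satisfy
\[
\max_{i\ne j}(u_i|u_j)_y\ \ge\ |y|-2\delta-2\max_{i\ne j}(u_i|u_j).
\]
Letting the $u_i$ tend to three distinct points of $E$ gives $\Phi(y)\ge|y|-2\delta-2\Phi(o)$. So $\{\Phi<\inf\Phi+1\}$ is nonempty, bounded and equivariant, contradicting Lemma~\ref{bounded}.

Hence $E_\pm=\{\xi_\pm\}$, where $\xi_\pm$ are distinct equivariant $\cF_\pm$-measurable points.

\subsection*{Step 3: convergence along a stationary set of times}
Let $\nu$ be the conditional law of $\xi_+$ given $\cF_-$. If $\nu$ were almost surely a point mass, then $\xi_+$ would be $\cF_-$-measurable. This contradicts Lemma~\ref{disjoint} with $K_-=K_+=\{\xi_+\}$. So with positive probability the support of $\nu$ contains two points. As $\Yb$ has a countable base, there are deterministic open sets $U,V\subset\Yb$ with $\rho(U,V)>0$, and $\varepsilon>0$, such that
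\[
\Omega_+=\{\nu(U)>\varepsilon,\ \nu(V)>\varepsilon\}
\]
has positive probability. Fix $C$ such that $(u|v)\le C$ for all $u\in U\cap Y$ and $v\in V\cap Y$.

For $n\ge0$ we have $\xi_+=w_n(\xi_+\circ S^n)$. So the conditional law of $\xi_+$ given $\sigma(g_k:k\le n)$ is $\nu_n=(w_n)_*(\nu\circ S^n)$. Apply L\'evy's zero--one law to the events $\{\xi_+\in W\}$, with $W$ in a countable base. It shows that almost surely $\nu_n(W)\to1$ for every open neighbourhood $W$ of $\xi_+$.

Now let $n\to+\infty$ along the times with $S^n\omega\in\Omega_+$. The open sets $w_nU$ and $w_nV$ have $\nu_n$-mass greater than $\varepsilon$, so they eventually meet any given $W$. Since $Y$ is dense, there are $u_n\in w_nU\cap Y$ and $v_n\in w_nV\cap Y$ that both tend to $\xi_+$. They satisfy $(u_n|v_n)_{x_n}\le C$. By \eqref{base} and $(v_n|x_n)\le|x_n|$,
\[
(u_n|x_n)\ \ge\ (u_n|v_n)-C\ \longrightarrow\ \infty.
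\]
Thus $x_n\to\xi_+$ along these times.

By symmetry there is a non-null event $\Omega_-$ such that $x_n\to\xi_-$ as $n\to-\infty$ along the times with $S^n\omega\in\Omega_-$. By ergodicity we can choose $\ell$, and then $M$, such that
\[
\Omega_0=\Omega_-\cap S^{-\ell}\Omega_+\cap\{|x_\ell|\le M\}
\]
is non-null. The set $D=\{n\in\ZZ:S^n\omega\in\Omega_0\}$ is almost surely unbounded in both directions. For $n\in D$ we have $S^{n+\ell}\omega\in\Omega_+$ and $d(x_n,x_{n+\ell})\le M$. Hence
\begin{equation}\label{good}
x_n\to\xi_\pm\qquad\text{as }n\to\pm\infty\text{ in }D.
\end{equation}

\subsection*{Step 4: convergence along all times}
For $n\in\ZZ$ let $k(n)$ be the least $k\in D$ that minimizes $d(x_n,x_k)$. It exists because, by \eqref{good}, $|x_k|\to\infty$ as $|k|\to\infty$ in $D$. We have $k(n)=n+k(0)\circ S^n$, so for every $j\in\ZZ$
\[
\mathbb E\,\#\{n:k(n)=j\}=\sum_{n\in\ZZ}\PP\big(k(0)=j-n\big)=1.
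\]
Therefore $n\mapsto k(n)$ is almost surely finite-to-one, and $|k(n)|\to\infty$ as $|n|\to\infty$. By minimality, $d(x_n,x_{k(n)})\le d(x_n,x_{k(0)})\le|x_n|+|x_{k(0)}|$, so
\[
2\,(x_n|x_{k(n)})\ \ge\ |x_{k(n)}|-|x_{k(0)}|\ \longrightarrow\ \infty.
\]
Together with \eqref{good}, this gives $\rho(x_n,\{\xi_-,\xi_+\})\to0$.

The set $\Lambda$ of subsequential limits of $(x_n)_{n\ge0}$ is thus a nonempty subset of $\{\xi_-,\xi_+\}$. It is equivariant, and it is $\cF_+$-measurable because $\rho(y,\Lambda)=\liminf_{n\to+\infty}\rho(y,x_n)$. Lemma~\ref{disjoint} gives $\xi_-\notin\Lambda$. Hence $x_n\to\xi_+$ as $n\to+\infty$. By symmetry $x_n\to\xi_-$ as $n\to-\infty$. This proves part (1).\qed

\subsection*{Linear progress}
Since $\xi_-\ne\xi_+$, part (1) shows that almost surely $\sup_{i,j\ge0}(x_{-i}|x_j)<\infty$ and $|x_j|\to\infty$. So for some $C$ and some integer $N\ge1$ the event
\[
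\Omega_1=\Big\{\sup_{i,j\ge0}(x_{-i}|x_j)\le C,\quad \inf_{j\ge N}|x_j|\ge2C+1\Big\}
\]
is non-null. If $k\ge0$, $S^k\omega\in\Omega_1$ and $n\ge k+N$, then
\[
|x_n|=|x_k|+d(x_k,x_n)-2(x_0|x_n)_{x_k}\ \ge\ |x_k|+1.
\]
Let $k_0<k_1<\cdots$ be every $N$th time $k\ge0$ with $S^k\omega\in\Omega_1$. Then $k_{j+1}\ge k_j+N$, so by induction $|x_n|\ge j$ for all $n\ge k_j$. The ergodic theorem gives $k_j/j\to N/\PP(\Omega_1)$. This proves part (2), with $\kappa=\PP(\Omega_1)/N$.\qed

\begin{remark}
Without a moment condition, \eqref{good} alone does not imply convergence. Let $\ZZ$ act on $\mathbb R$ and take $w_n=n-N_n+N_0$, where the $N_n$ are i.i.d.\ nonnegative integers with infinite mean. Then \eqref{good} holds for $D=\{n:N_n\le M\}$ with $M$ large, but $\liminf_{n\to+\infty}w_n=-\infty$ by Borel--Cantelli. This is why Step 4 uses Lemma~\ref{disjoint} again.

The last step of the proof of convergence in \cite{LB} corresponds to Step 3. The measures there vary with $n$, and I can justify that step only along times at which two fixed shadows have mass bounded below. Step 4 covers the other times.
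\end{remark}

\section{Hadamard spaces}

This section is needed only for Corollary~\ref{B}. Let $(X,d)$ be a complete CAT(0) space. An isometry is \emph{contracting} if it has an axis onto which all balls disjoint from the axis have uniformly bounded projections. Two such isometries are \emph{independent} if their axes share no endpoint.

As in \cite{LB}, we use the hyperbolic models of Petyt, Spriano and Zalloum \cite{PSZ}. Let $\pi_\gamma$ be the nearest-point projection to an oriented geodesic segment $\gamma$. A \emph{curtain} $H$ dual to $\gamma$ is the $\pi_\gamma$-preimage of a unit subsegment of the interior of $\gamma$. Its sides $H^-$ and $H^+$ are the preimages of the parts of $\gamma$ before and after that subsegment. A \emph{chain} is a sequence of disjoint curtains in which each separates its two neighbours. It is an \emph{$L$-chain} if, for any two of its members, every chain whose curtains all meet both has size at most $L$. For $x\ne y$, let $d_L(x,y)$ be one plus the largest size of an $L$-chain separating $x$ from $y$. Write $(\cdot|\cdot)^L$ for the Gromov product of $d_L$.

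We use the following results of \cite{PSZ}.
\begin{itemize}
\item[(P1)] (Sections 2--3.) $d_L$ is a Gromov hyperbolic metric, invariant under the isometries of $X$, and $d_L\le d_{L+1}\le d+1$. CAT(0) geodesics are uniform unparametrized rough geodesics for $d_L$. In particular, there is $C=C(L)$ with $(x|y)^L_q\le C$ whenever $q\in[x,y]$.
\item[(P2)] (Theorem 4.9.) A contracting isometry is loxodromic for some $d_L$, hence for all larger $L$.
\item[(P3)] (Lemma 2.21.) If $d_L(x,y)>(4L+10)n$, then $x$ and $y$ are separated by an $L$-chain of $n$ curtains dual to $[x,y]$.
\item[(P4)] (Lemma 2.14.) Let $H_1,H_2,H_3$ be an $L$-chain dual to $\gamma$, in this order. If $x\in H_1^-$ and $y\in H_3^+$, then $[x,y]$ contains a point $q\in H_2$ with $d(q,\pi_\gamma q)\le2L+1$.
\end{itemize}

The next lemma is also in \cite{LB}. Here is a direct proof.

\begin{lemma}\label{transfer}
If $(z_i|z_j)^L_o\to\infty$ as $i,j\to\infty$, then $(z_i)$ converges to a point of the visual boundary of $X$.
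\end{lemma}

\begin{proof}
Fix $n\ge1$ and put $R=(4L+10)(n+6)+1$. Let $x,y$ satisfy
\[
(x|y)^L_o>R+3C+2L+4.
\]
Since $d_L(o,x)>R$ and $d_L\le d+1$, there is $p\in[o,x]$ with $R\le d_L(o,p)\le R+2$. By (P3) there is an $L$-chain $H_1,\dots,H_{n+6}$ dual to $\gamma=[o,p]$, ordered from $o$ to $p$. As $\pi_\gamma x=p$, we have $x\in H_{n+6}^+$.

Suppose $y\in H_{n+4}^-$. Then (P4) gives $q\in[x,y]$ and $q'\in[o,p]$ with $d(q,q')\le2L+1$. By (P1),
\[
(x|y)^L_o\le(x|y)^L_q+d_L(o,q')+d_L(q',q)\le C+(R+2+2C)+(2L+2),
\]
a contradiction. So $y\in H_{n+3}^+$.

Now apply (P4) to $o,y$ and $H_{n+1},H_{n+2},H_{n+3}$. We get $q\in[o,y]$ within $2L+1$ of $\pi_\gamma q\in[o,x]$, with $d(o,q)\ge t:=d(o,\pi_\gamma q)\ge n$. The points of $[o,x]$ and $[o,y]$ at distance $t$ from $o$ are therefore within $4L+2$ of each other. By convexity of the metric, the points at distance $s\le n$ are within $(4L+2)s/n$.

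This applies to $x=z_i$ and $y=z_j$ for all large $i,j$, and $n$ is arbitrary. So $d(o,z_i)\to\infty$, and for each $s$ the points of $[o,z_i]$ at distance $s$ from $o$ form a Cauchy sequence. By completeness the segments $[o,z_i]$ converge to a ray.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $a,b$ be independent contracting elements. By (P2), both are loxodromic for some $d_L$. Suppose they share a fixed point in $\partial(X,d_L)$. Interlace the corresponding sequences $a^{\pm n}o$ and $b^{\pm n}o$. Lemma~\ref{transfer} then shows that their axes share an endpoint, a contradiction. So the action on $(X,d_L)$ is non-elementary, and Theorem~\ref{A} applies to it.

Convergence in $X$ follows from Lemma~\ref{transfer}, and linear progress from $d\ge d_L-1$. For an integrable ergodic cocycle of isometries of a Hadamard space with drift $\lambda>0$, the existence and uniqueness of the ray $\gamma$ is the theorem of Karlsson and Margulis \cite[Theorem 2.1]{KM}.
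\end{proof}

\end{document}
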